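\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\G}{\mathbb{G}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\dm}{\,{\rm d}\mu}
\newcommand{\LG}{L^1_{\G}}
\newcommand{\Lx}{L^1_{x_0,\G}}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Porous Medium Equation and truncated Green functions]
{The Fractional Porous Medium Equation on manifolds:\\
a short proof by truncating the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional porous medium equation; Green function; Faber-Krahn inequality;
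Kato inequality; smoothing effects}
\subjclass[2010]{Primary: 35R01. Secondary: 35K65, 35R11, 58J35.}

\begin{abstract}
We give a short proof of the existence theorem and of all the smoothing estimates obtained by
Berchio, Bonforte, Grillo and Muratori for the Fractional Porous Medium Equation on noncompact
manifolds, with data in $L^1$ or in a larger space weighted by the Green function. We cut the
Green function at a given height, instead of along a geodesic sphere. Harnack inequalities,
volume estimates and integral comparisons with space forms then become unnecessary. The argument
also shows that existence and the power-type bounds in terms of the initial datum follow from
the Faber-Krahn inequality alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected and noncompact Riemannian manifold of dimension $N\ge2$, and
fix $s\in(0,1)$ and $m>1$. This note concerns nonnegative solutions of
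\begin{equation}\label{FPME}
\begin{cases}
\partial_t u+(-\Delta_M)^s(u^m)=0 & \text{in }(0,\infty)\times M,\\
u(0,\cdot)=u_0\ge0 & \text{in }M,
\end{cases}
\end{equation}
the power of the Laplacian being taken in the spectral sense. Assuming a Faber-Krahn inequality
and a lower Ricci bound, Berchio, Bonforte, Grillo and Muratori \cite{BBGM} constructed weak dual
solutions of \eqref{FPME} for data that are integrable at infinity against the fractional Green
function $\G$, uniformly in the pole. They also bounded these solutions in $L^\infty$ at positive
times. We reprove these results in full.

The Green function method comes from the work of Bonforte and V\'azquez \cite{BV15,BV16} on
bounded domains, and the use of potentials goes back to Pierre \cite{P}. The method turns the
time monotonicity of B\'enilan and Crandall \cite{BC} into the pointwise inequality
\begin{equation}\label{intro-key}
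(m-1)\,t\,u^m(t,x)\le\int_M\G(x,y)\,u(t,y)\dm(y),
\end{equation}
which is our starting point too. It was brought to the hyperbolic space in \cite{BBGG}. Bonforte
and Endal \cite{BE} developed it for general operators on $\mathbb R^N$ and integrable data, and
showed by means of the resolvent kernel that on-diagonal heat kernel bounds suffice for
boundedness. Later works treat manifolds of nonnegative Ricci curvature \cite{GMP,CGM} and graphs
\cite{BSV}. They rely on Green function estimates specific to those settings, which we do not
cover. For an approach through Moser iteration see \cite{dPQRV}, and also \cite{GM}, where the
spectral gap is used to obtain the logarithmic decay estimate for $s=1$.

In \cite{BBGM} the integral in \eqref{intro-key} is split between a ball and its complement, and
the proof rests on two geometric lemmas. The first \cite[Lemma 3.1]{BBGM} compares integrals of
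$\G$ over balls with those on a space form, and is used together with sharp bounds for the
hyperbolic Green function. The second \cite[Lemma 3.2]{BBGM} compares potentials of test
functions with $\G$ from both sides, through the Li-Yau Harnack inequality. We need neither,
because we write instead
\[
\G=(\G-\ell)_++\G\wedge\ell,\qquad \ell>0 .
\]
The integral of the first term is controlled by the supremum of the heat kernel, so the size of
balls plays no role. The second term is bounded and is a supersolution of the linear equation.
Hence the nonlinear flow is a \emph{contraction} in $L^1$ with weight $\G(\cdot,x_0)\wedge1$, and
this weight is equivalent to the one of \cite{BBGM}. Existence follows by density, and a single
choice of $\ell$ gives all the smoothing effects. Moreover, we keep the dual equation in
integrated form, as an identity between nonnegative functions. This removes the approximation of
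Dirac masses by test functions, and makes existence independent of smoothing.

The tools themselves are classical. The time splitting in Lemma \ref{lem-top} is the one used for
the Hardy-Littlewood-Sobolev inequality for semigroups, see \cite{Var,VSC}. Truncated Green
functions are standard in potential theory, and appear as weights for elliptic problems in
\cite{GSV}. Weighted $L^1$ estimates for \eqref{FPME} on domains, with the first eigenfunction as
weight, are in \cite{BV15}. Lemmas \ref{lem-kato} and \ref{lem-res} are versions of Kato's
inequality \cite{K} and of an argument of Brezis and Strauss \cite{BS}. We prove all these steps.
What we quote is the linear theory listed in Subsection \ref{geo} and the Crandall-Liggett theorem.

Section \ref{prelim} contains the hypotheses and the statements. Section \ref{green} deals with
the Green function and Section \ref{approx} with bounded integrable data. The theorems are proved
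in Section \ref{proofs}, and Section \ref{open} records two questions.

\section{Preliminaries and main results}\label{prelim}

\subsection{Notation}
We write $\mu$ for the Riemannian measure, $r(x,y)$ for the distance, $B_R(x)$ for geodesic balls
and $\|\cdot\|_p$ for the norm of $L^p(M)$. The heat kernel is $k_M$, and $\Lambda\ge0$ is the
bottom of the $L^2$ spectrum of $-\Delta_M$. The symbols $\wedge$ and $\vee$ stand for minimum and
maximum. Unless otherwise stated, $C$ is a positive constant that depends only on $N,s,m$ and on
the constant $c$ below, and may differ between occurrences.

\subsection{Geometric assumptions and linear theory}\label{geo}
The first assumption is in force throughout the paper. The other two are used only where stated.

\begin{assum}\label{FK}
There is $c>0$ such that the first Dirichlet eigenvalue of every relatively compact open set
$\Omega\subset M$ satisfies $\lambda_1(\Omega)\ge c\,\mu(\Omega)^{-2/N}$.
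\end{assum}

\begin{assum}\label{ric}
${\rm Ric}(M)\ge-(N-1)k$ for some $k>0$.
\end{assum}

\begin{assum}\label{neg}
$M$ is a Cartan-Hadamard manifold with ${\rm sec}(M)\le-\cc$ for some $\cc>0$.
\end{assum}

The kernel $k_M$ is positive, continuous and symmetric, with mass at most one. Assumption \ref{FK}
implies (see \cite[Chapters 14 and 15]{G})
\begin{equation}\label{gauss}
k_M(\tau,x,y)\le C\,\tau^{-N/2}\,e^{-r(x,y)^2/(5\tau)}\qquad\forall\tau>0,\ \forall x,y\in M .
\end{equation}
Under Assumption \ref{ric}, $k_M(\tau,x,y)$ is no smaller than the heat kernel of the
$N$-dimensional hyperbolic space of curvature $-k$, at time $\tau$ and distance $r(x,y)$
(Cheeger and Yau \cite{CY}). Every Cartan-Hadamard manifold satisfies Assumption \ref{FK} with
$c=c(N)$, see \cite[Chapter 8]{H}. Finally, Assumption \ref{neg} gives
$\Lambda\ge(N-1)^2\cc/4$ (McKean \cite{McK}).

Next we recall subordination, see \cite[Section IX.11]{Y}. Let $\eta_t$ be the probability measure
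on $(0,\infty)$ with Laplace transform $e^{-t\lambda^s}$. The symmetric kernels
$p(t,x,y)=\int k_M(\tau,x,y)\,\eta_t({\rm d}\tau)$ have mass at most one and satisfy the
Chapman-Kolmogorov identity. They define a strongly continuous semigroup $P_t=e^{-tA}$ on
$L^1(M)$, where $A$ is the $L^1$ realization of $(-\Delta_M)^s$. The domain $D(A)$ contains that
of the $L^1$ Laplacian, and in particular $C^2_c(M)$. The Green function is
\begin{equation}\label{defG}
\G(x,y):=\frac1{\Gamma(s)}\int_0^\infty k_M(\tau,x,y)\,\tau^{s-1}\rd\tau
=\int_0^\infty p(t,x,y)\rd t .
\end{equation}
The two expressions agree because the measures $\tau^{s-1}{\rm d}\tau/\Gamma(s)$ and
$\int_0^\infty\eta_t\rd t$ both have Laplace transform $\lambda^{-s}$. We write
$\G f=(-\Delta_M)^{-s}f=\int_M\G(\cdot,y)f(y)\dm(y)$. Since $N>2s$, \eqref{gauss} gives
\begin{equation}\label{far}
\G(x,y)\le C\qquad\text{if }r(x,y)\ge1 .
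\end{equation}

\subsection{Weak Dual Solutions (WDS)}
For $x_0\in M$, let $w_{x_0}$ equal $1$ in $B_1(x_0)$ and $\G(\cdot,x_0)$ elsewhere. The spaces
$\Lx(M)$ and $\LG(M)$ of \cite{BBGM} are defined by the norms
\[
\|f\|_{\Lx}:=\int_M|f|\,w_{x_0}\dm,\qquad \|f\|_{\LG}:=\sup_{x_0\in M}\|f\|_{\Lx}.
\]
By \eqref{far}, $L^1(M)\subset\LG(M)$. The factor $1/\Gamma(s)$, which makes $\G$ the inverse of
$A$, is omitted in \cite{BBGM}. Omitting it from $w_{x_0}$ changes only the constants in our
statements and proofs.

\begin{defi}\label{WDS}
Let $0\le u_0\in\LG(M)$. A measurable function $u\ge0$ is a WDS of \eqref{FPME} if $u(0)=u_0$
and, for each $T>0$,
\begin{itemize}
\item $u\in C^0([0,T];\Lx(M))$ for every $x_0\in M$, and $u^m\in L^1((0,T);L^1_{loc}(M))$;
\item for every $\psi\in C^1_c((0,T);L^\infty_c(M))$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_M\partial_t\psi\;\G u\dm\rd t=\int_0^T\!\!\int_M u^m\,\psi\dm\rd t .
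\end{equation}
\end{itemize}
\end{defi}

\subsection{Main results}
By \emph{mild solution} we mean the limit of the implicit Euler scheme in $L^1(M)$, recalled in
Section \ref{approx}. The solution in the next theorem is therefore the one built in \cite{BBGM}.

\begin{thm}[Existence]\label{thm-ex}
Let $M$ satisfy Assumption \ref{FK} and let $0\le u_0\in\LG(M)$. If
$0\le u_{0,n}\in L^1(M)\cap L^\infty(M)$ increase to $u_0$, then the corresponding mild solutions
increase to a WDS $u$ of \eqref{FPME}. It does not depend on the sequence $\{u_{0,n}\}$.
\end{thm}

One may always take $u_{0,n}=(u_0\wedge n)\chi_{B_n(o)}$ with $o\in M$ fixed. In the next two
theorems $u$ is this WDS, and
\[
\vartheta:=\frac1{2s+N(m-1)} .
\]

\begin{thm}[Smoothing, integrable data]\label{thm-L1}
Let $M$ satisfy Assumption \ref{FK} and let $0\le u_0\in L^1(M)$. Then, with $C=C(N,c,s,m)$,
\begin{equation}\label{S1}
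\|u(t)\|_\infty\le C\,\frac{\|u(t)\|_1^{2s\vartheta}}{t^{N\vartheta}}
\le C\,\frac{\|u_0\|_1^{2s\vartheta}}{t^{N\vartheta}}\qquad\forall t>0 .
\end{equation}
If Assumption \ref{neg} holds and $u_0\not\equiv0$, then, with $C=C(N,\cc,s,m)$,
\begin{equation}\label{S2}
\|u(t)\|_\infty\le\frac{C}{t^{\frac1{m-1}}}
\Big[\log\big(t\,\|u_0\|_1^{m-1}\big)\Big]^{\frac s{m-1}}
\qquad\forall t\ge e^{(N-1)(m-1)\sqrt\cc}\,\|u_0\|_1^{-(m-1)} .
\end{equation}
\end{thm}

\begin{thm}[Smoothing, weighted data]\label{thm-LG}
Let $M$ satisfy Assumptions \ref{FK} and \ref{ric}, and let $0\le u_0\in\LG(M)$. Then, with
$C_1=C_1(N,c,s,m)$ and $C_2=C_2(N,k,c,s,m)$,
\begin{equation}\label{S3}
\|u(t)\|_\infty
\le C_1\bigg(\frac{\|u(t)\|_{\LG}^{2s\vartheta}}{t^{N\vartheta}}\vee\|u_0\|_{\LG}\bigg)
\le C_2\bigg(\frac{\|u_0\|_{\LG}^{2s\vartheta}}{t^{N\vartheta}}\vee\|u_0\|_{\LG}\bigg)
\qquad\forall t>0
\end{equation}
and, if $u_0\not\equiv0$,
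\begin{equation}\label{S4}
\|u(t)\|_\infty\le C_1\,\frac{\|u_0\|_{\LG}^{1/m}}{t^{1/m}}
\qquad\forall t\ge\|u_0\|_{\LG}^{-(m-1)} .
\end{equation}
Assumption \ref{ric} is used only for the second inequality in \eqref{S3}. Even without it,
$\|u(t)\|_\infty$ is bounded by the last member of \eqref{S3}, with $C_1$ in place of $C_2$.
\end{thm}

\begin{rem}
These statements contain Theorem 2.4, Corollary 2.5 and Theorems 2.6 and 2.7 of \cite{BBGM}. There,
existence for data in $\LG(M)$ requires Assumption \ref{ric}. Estimates \eqref{S1} and \eqref{S4}
are proved there on Cartan-Hadamard manifolds, where $c=c(N)$ disappears from the constants. On
the other manifolds considered in \cite{BBGM}, the bounds in \eqref{S1} are replaced by their
maximum with $C\|u_0\|_1$.
\end{rem}

\section{Truncations of the fractional Green function}\label{green}

\subsection{The part above a given height}
Set $\gamma:=\frac12\,\Gamma(1+s)^{1/s}\Lambda\ge0$.

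\begin{lem}\label{lem-top}
There is $C_0=C_0(N,c,s)\ge1$ such that, for all $z>0$ and $x\in M$,
\begin{equation}\label{top}
\int_M\big(\G(x,y)-\ell(z)\big)_+\dm(y)\le z,
\qquad\text{where}\quad\ell(z):=C_0\,z^{1-\frac N{2s}}\,e^{-\gamma z^{1/s}} .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{gauss}, $\|k_M(\tau/4,x,\cdot)\|_2^2=k_M(\tau/2,x,x)\le C\tau^{-N/2}$. Hence
\[
k_M(\tau,x,y)=\big\langle e^{\frac\tau2\Delta_M}k_M(\tfrac\tau4,x,\cdot),\,
k_M(\tfrac\tau4,y,\cdot)\big\rangle_{L^2}\le C\,\tau^{-N/2}e^{-\Lambda\tau/2}.
\]
Split the first integral in \eqref{defG} at the time $\rho$ given by $\rho^s=\Gamma(1+s)z$. The
times $\tau>\rho$ contribute at most $C\rho^{s-N/2}e^{-\Lambda\rho/2}\le\ell(z)$, for a suitable
$C_0$. The contribution of the times $\tau<\rho$ has integral in $y$ at most
$\rho^s/\Gamma(1+s)=z$, because $k_M$ has mass at most one.
\end{proof}

\begin{lem}\label{lem-inv}
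The map $\G:L^1(M)\to L^1_{loc}(M)$ is continuous, and $\G Av=v$ for all $v\in D(A)$. Moreover,
$\G f\in L^1_{loc}(M)$ whenever $0\le f\in\LG(M)$.
\end{lem}

\begin{proof}
Let $\psi\in L^\infty_c(M)$ and $f\in L^1(M)$. By symmetry and \eqref{top} with $z=1$,
\[
\int_0^\infty\!\!\int_M|\psi|\,P_t|f|\dm\rd t=\int_M|\psi|\,\G|f|\dm=\int_M|f|\,\G|\psi|\dm
\le\big(\|\psi\|_\infty+\ell(1)\|\psi\|_1\big)\|f\|_1 .
\]
This proves continuity. It also shows that $F(t):=\int_M\psi\,P_tv\dm$ and
$F'(t)=-\int_M\psi\,P_tAv\dm$ are both integrable on $(0,\infty)$. So $F(0)=-\int_0^\infty F'\rd t$,
that is, $\int_M\psi\,v\dm=\int_M\psi\,\G Av\dm$.

Finally, let $0\le f\in\LG(M)$ and fix a ball $B_R(o)$. Then $f_1:=f\chi_{B_{R+1}(o)}$ belongs to
$L^1(M)$, and $\G(f-f_1)\le\|f\|_{\LG}$ in $B_R(o)$ by the definition of the norm.
\end{proof}

\subsection{The part below a given height}
We call a bounded measurable function $h\ge0$ \emph{supermedian} if $P_th\le h$ for all $t>0$.
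The constant $1$ is an example.

\begin{lem}\label{lem-weight}
For every $x_0\in M$ the function $h_{x_0}:=\G(\cdot,x_0)\wedge1$ is supermedian, and
\begin{equation}\label{equiv}
h_{x_0}\le w_{x_0}\le C_{x_0}\,h_{x_0}
\end{equation}
for some finite $C_{x_0}$. Under Assumption \ref{ric}, $C_{x_0}$ can be chosen to depend only on
$N,k,c,s$.
\end{lem}

\begin{proof}
We have $P_t\G(\cdot,x_0)=\int_t^\infty p(\tau,\cdot,x_0)\rd\tau\le\G(\cdot,x_0)$ and $P_t1\le1$,
so $P_th_{x_0}\le h_{x_0}$. The first inequality in \eqref{equiv} is obvious. Outside $B_1(x_0)$
the second follows from \eqref{far}. Inside $B_1(x_0)$ it amounts to a positive lower bound for
$\G(\cdot,x_0)$, which holds because $k_M(\cdot,\cdot,x_0)$ has a positive minimum on
$[1,2]\times\overline{B_1(x_0)}$. Under Assumption \ref{ric}, the Cheeger-Yau inequality bounds
this minimum from below in terms of $N$ and $k$.
\end{proof}

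\begin{lem}\label{lem-kato}
If $h$ is supermedian and $v\in D(A)$, then $\int_{\{v>0\}}h\,Av\dm\ge0$.
\end{lem}

\begin{proof}
Since $P_t$ is symmetric and preserves positivity,
\[
\int_{\{v>0\}}h\,(v-P_tv)\dm\ge\int_Mh\,(v_+-P_tv_+)\dm=\int_M(h-P_th)\,v_+\dm\ge0 .
\]
Divide by $t$ and let $t\to0$.
\end{proof}

\section{Construction and estimates of approximate solutions}\label{approx}

For $K>0$ let $X_K:=\{f\in L^1(M):0\le f\le K\}$. We first solve one step of the Euler scheme.

\begin{lem}\label{lem-res}
For $\delta>0$ and $f\in X_K$ there is a unique $g=:J_\delta f\in X_K$ such that $g^m\in D(A)$ and
$g+\delta A(g^m)=f$. For all $f,\tilde f\in X_K$ and every supermedian $h$,
\begin{equation}\label{res-contr}
\int_Mh\,(J_\delta f-J_\delta\tilde f)_+\dm\le\int_Mh\,(f-\tilde f)_+\dm .
\end{equation}
\end{lem}

\begin{proof}
Let $g,\tilde g$ be solutions with data $f,\tilde f$. Multiply the difference of their equations
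by $h$ and integrate over $\{g>\tilde g\}=\{g^m-\tilde g^m>0\}$. Lemma \ref{lem-kato} gives
\eqref{res-contr}, and hence uniqueness.

For existence, let $0<\varepsilon<K^{m-1}$ and $\beta_\varepsilon(a):=a^{1/m}\wedge(a/\varepsilon)$.
On $[0,K^m]$ this function increases from $0$ to $K$, with slope between $K^{1-m}/m$ and
$1/\varepsilon$. Each resolvent $(I+\lambda A)^{-1}=\int_0^\infty e^{-t}P_{\lambda t}\rd t$ has a
nonnegative symmetric kernel of mass at most one. Therefore
\[
v\longmapsto(I+\varepsilon\delta A)^{-1}\big(\varepsilon f+v-\varepsilon\beta_\varepsilon(v)\big)
\]
maps $X_{K^m}$ into itself and is a strict contraction in $L^1(M)$. Its fixed point
$v_\varepsilon\in D(A)$ solves $\beta_\varepsilon(v_\varepsilon)+\delta Av_\varepsilon=f$.

Lemma \ref{lem-kato} with $h=1$ gives $\|\beta_\varepsilon(v_\varepsilon)\|_1\le\|f\|_1$. If
$\varepsilon'<\varepsilon$, then $A(v_{\varepsilon'}-v_\varepsilon)<0$ on
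$\{v_{\varepsilon'}>v_\varepsilon\}$, so this set is null by the same lemma. Thus, along a sequence
$\varepsilon\downarrow0$, the functions $v_\varepsilon$ decrease to some $v$ and
$\beta_\varepsilon(v_\varepsilon)\to g:=v^{1/m}$ a.e. By Fatou's lemma, $g\in X_K$. Bounded
convergence in $v_\varepsilon=(I+\delta A)^{-1}(v_\varepsilon+f-\beta_\varepsilon(v_\varepsilon))$
yields $v=(I+\delta A)^{-1}(v+f-g)$, which is the required equation.
\end{proof}

The Crandall-Liggett theorem (\cite{CL}, see also \cite[Chapter 10]{V}) reads as follows. Let
$\mathcal B$ be an operator in a Banach space such that, for all $\delta>0$, the map
$I+\delta\mathcal B$ has a nonexpansive inverse and its range contains $\overline{D(\mathcal B)}$.
Then for $f\in\overline{D(\mathcal B)}$ the functions
$t\mapsto(I+\delta\mathcal B)^{-\lceil t/\delta\rceil}f$ converge as $\delta\to0$, locally
uniformly on $[0,\infty)$, to a continuous curve starting at $f$.

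We apply it in $L^1(M)$ to $\mathcal Bg=A(g^m)$, with domain $\{g\in X_K:g^m\in D(A)\}$. This
domain is dense in $X_K$, since it contains $\phi^2$ whenever $\phi\in C_c^\infty(M)$ and
$\phi^2\le K$. Lemma \ref{lem-res} with $h=1$ provides the hypotheses. We obtain, for $f\in X_K$,
the mild solution
\[
S(t)f:=\lim_{\delta\to0}J_\delta^{\lceil t/\delta\rceil}f\in X_K,
\qquad S(\cdot)f\in C^0([0,\infty);L^1(M)).
\]
By the uniqueness in Lemma \ref{lem-res}, it does not depend on $K$.

\begin{prop}\label{prop-mild}
Let $f,\tilde f\in X_K$, $u(t)=S(t)f$ and $\tilde u(t)=S(t)\tilde f$, and let $h$ be supermedian.
Then, for every $t>0$,
\begin{gather}
\int_Mh\,\big(u(t)-\tilde u(t)\big)_+\dm\le\int_Mh\,(f-\tilde f)_+\dm,\label{contr}\\
\G u(t)+\int_0^tu^m(\tau)\rd\tau=\G f\qquad\text{a.e. in }M,\label{dual}\\
(m-1)\,t\,u^m(t)\le\G u(t)\qquad\text{a.e. in }M.\label{point}
\end{gather}
\end{prop}

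\begin{proof}
Iterating \eqref{res-contr} and letting $\delta\to0$ gives \eqref{contr}. In particular, $S(t)$
preserves order.

By Lemma \ref{lem-inv}, $\G J_\delta g+\delta(J_\delta g)^m=\G g$ for every $g\in X_K$. Take
$\delta=t/n$ and $u_\delta(\tau):=J_\delta^{\lceil\tau/\delta\rceil}f$. Summing over the first $n$
steps,
\[
\G u_\delta(t)+\int_0^tu_\delta^m(\tau)\rd\tau=\G f .
\]
As $n\to\infty$ we have $u_\delta\to u$ in $L^1(M)$, uniformly on $[0,t]$. The same holds for the
$m$-th powers, since $0\le u_\delta\le K$. The continuity of $\G$ then yields \eqref{dual}.

For \eqref{point} we use the scaling argument of \cite{BC}. From
$J_\delta(\lambda f)=\lambda J_{\lambda^{m-1}\delta}f$ we get
$S(t)(\lambda f)=\lambda u(\lambda^{m-1}t)$, and for $\lambda\ge1$ this is at least $u(t)$. In
other words, $u(\tau)\ge(t/\tau)^{1/(m-1)}u(t)$ for $\tau\ge t$. Subtracting \eqref{dual} at the
times $t$ and $T>t$, we find
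\[
\G u(t)\ge\int_t^Tu^m(\tau)\rd\tau\ge u^m(t)\int_t^T(t/\tau)^{\frac m{m-1}}\rd\tau .
\]
The last integral tends to $(m-1)t$ as $T\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm-ex}, \ref{thm-L1} and \ref{thm-LG}}\label{proofs}

\subsection{Proof of Theorem \ref{thm-ex}}
The functions $u_n(t):=S(t)u_{0,n}$ increase to a limit $u(t)$. Fix $x_0\in M$. By \eqref{contr}
with $h=h_{x_0}$ and by \eqref{equiv},
\[
\sup_{t\ge0}\|S(t)f-S(t)\tilde f\|_{\Lx}\le C_{x_0}\|f-\tilde f\|_{\Lx}
\]
for all nonnegative $f,\tilde f\in L^1(M)\cap L^\infty(M)$. Since $u_{0,n}\to u_0$ in $\Lx(M)$, the
sequence $u_n(t)$ converges in that space uniformly in $t$, and every other approximating sequence
has the same limit. Hence $u\in C^0([0,\infty);\Lx(M))$ and $u(0)=u_0$.

Monotone convergence in \eqref{dual} gives, for every $t>0$,
\begin{equation}\label{dual-lim}
\G u(t)+\int_0^tu^m(\tau)\rd\tau=\G u_0\qquad\text{a.e. in }M.
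\end{equation}
Both terms on the left are nonnegative, and $\G u_0\in L^1_{loc}(M)$ by Lemma \ref{lem-inv}. So
$\G u$ and $u^m$ belong to $L^1((0,T);L^1_{loc}(M))$. Now multiply \eqref{dual-lim} by
$\partial_t\psi$ and integrate over $(0,T)\times M$. The right-hand side contributes zero, and an
integration by parts in time in the second term gives \eqref{weak}. \qed

\subsection{The choice of the height}
Set $[f]:=\sup_{x_0\in M}\int_M|f|\,h_{x_0}\dm$, so that $[f]\le\|f\|_{\LG}$ by \eqref{equiv}.
From \eqref{contr} with $\tilde f=0$ and monotone convergence,
\begin{equation}\label{decr}
\|u(t)\|_1\le\|u_0\|_1,\qquad[u(t)]\le[u_0]\le\|u_0\|_{\LG},
\end{equation}
where the $L^1$ norms may be infinite.

\begin{prop}\label{prop-master}
Let $t>0$, $L:=\|u(t)\|_\infty$ and $z:=\frac{m-1}2\,t\,L^{m-1}$. Then $L$ is finite and
\begin{align}
L\,z^{\frac N{2s}}\,e^{\gamma z^{1/s}}&\le C_0\,\|u(t)\|_1,\label{M1}\\
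L\,\big(z\wedge z^{\frac N{2s}}\big)&\le C_0\,[u(t)].\label{M2}
\end{align}
\end{prop}

\begin{proof}
The left-hand sides are continuous, increasing and unbounded functions of $L$. Also $u_n\le u$,
$\|u_n(t)\|_\infty\uparrow\|u(t)\|_\infty$ and $[u(t)]<\infty$. It is thus enough to prove the two
inequalities for mild solutions, and we may assume $0<L<\infty$. Insert
$\G=(\G-\ell(z))_++\G\wedge\ell(z)$ into \eqref{point} and use \eqref{top}:
\[
2zL=(m-1)\,t\,L^m\le zL+\sup_{x\in M}\int_M\big(\G(x,y)\wedge\ell(z)\big)\,u(t,y)\dm(y).
\]
Hence $zL$ is at most the supremum on the right. Bounding $\G\wedge\ell(z)$ by $\ell(z)$ gives
\eqref{M1}. Bounding it by $(1\vee\ell(z))(\G\wedge1)\le C_0\,(1\vee z^{1-\frac N{2s}})(\G\wedge1)$
gives \eqref{M2}.
\end{proof}

It remains to solve these inequalities for $L$.

\subsection{Proof of Theorem \ref{thm-L1}}
Dropping the exponential in \eqref{M1}, we get
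$t^{\frac N{2s}}L^{\frac1{2s\vartheta}}\le C\|u(t)\|_1$. Together with \eqref{decr}, this is
\eqref{S1}.

Let Assumption \ref{neg} hold, and let the constants now depend on $N,\cc,s,m$. McKean's
inequality bounds $\gamma$ from below by a positive constant. Put $\Theta:=t\|u_0\|_1^{m-1}$, so
that $\log\Theta\ge(N-1)(m-1)\sqrt\cc$ for the times in \eqref{S2}. If $z\ge1$, then
$t^{\frac1{m-1}}L\ge1/C$, and \eqref{M1} multiplied by $t^{\frac1{m-1}}$ gives
$e^{\gamma z^{1/s}}\le C\,\Theta^{\frac1{m-1}}$. So, whether $z\ge1$ or not,
\[
z^{1/s}\le C\,(1+\log\Theta)\le C\log\Theta .
\]
By the definition of $z$, this is \eqref{S2}. \qed

\subsection{Proof of Theorem \ref{thm-LG}}
Considering the two possible values of the minimum in \eqref{M2}, we obtain
\begin{equation}\label{Phi}
L\le C_1\,\Phi\big([u(t)]\big),\qquad\text{where}\quad
\Phi(a):=\frac{a^{2s\vartheta}}{t^{N\vartheta}}\vee\frac{a^{1/m}}{t^{1/m}} .
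\end{equation}
For $a>0$ and $\sigma:=ta^{m-1}$, the two terms in $\Phi(a)$ equal $a\sigma^{-N\vartheta}$ and
$a\sigma^{-1/m}$. Since $N>2s$, we have $N\vartheta>1/m$. So the first term is the larger one if
$\sigma\le1$. If $\sigma\ge1$, the second is the larger one, and it is at most $a$.

As $\Phi$ is increasing, \eqref{decr} allows us to replace $[u(t)]$ by $\|u_0\|_{\LG}$ in
\eqref{Phi}, and the case $\sigma\ge1$ gives \eqref{S4}. Taking instead $a=[u(t)]$, we get for all
$t>0$
\[
L\le C_1\bigg(\frac{[u(t)]^{2s\vartheta}}{t^{N\vartheta}}\vee[u(t)]\bigg).
\]
Because $[u(t)]\le\|u(t)\|_{\LG}\wedge\|u_0\|_{\LG}$, this proves the first inequality in
\eqref{S3} and the last assertion of the theorem. Finally, under Assumption \ref{ric}, Lemma
\ref{lem-weight} and \eqref{decr} give $\|u(t)\|_{\LG}\le C\,[u(t)]\le C\|u_0\|_{\LG}$ with
$C=C(N,k,c,s)$. The second inequality in \eqref{S3} follows. \qed

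\section{Open problems}\label{open}

The argument leaves two questions unanswered.
\begin{itemize}
\item \textit{Uniqueness:} Does every WDS coincide with the one of Theorem \ref{thm-ex}? This was
asked in \cite{BBGM}. As in that paper, our estimates concern the constructed solution.
\item \textit{The Ricci bound:} Does $\|u(t)\|_{\LG}\le C\|u_0\|_{\LG}$ hold under Assumption
\ref{FK} alone? This is the only estimate for which we needed Assumption \ref{ric}.
\end{itemize}

\end{document}
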